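\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Oh}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\select}{\mathrm{select}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Range Majorities from Distinct Representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the parameterized range majority problem of Karpinski and Nekrich (2008), a string of length $n$ is indexed so that one can list the symbols filling more than a fraction $\tau$ of a given range. Belazzougui et al.\ (2016) achieved the optimal time $\Oh{1/\tau}$, with $\tau$ chosen at query time, in $(1+\epsilon)nH+o(n)$ bits, where $H$ is the entropy of the string. We give a much simpler proof. Hall's marriage theorem provides the candidates for all ranges and thresholds in $\Oh{n}$ bits, and one family of plain bitvectors lets us verify them. The construction needs no predecessor search, does not depend on the alphabet size, and uses the string only through access, select and partial rank. We also recover their two other space-time tradeoffs, and all three for parameterized range minority.
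\end{abstract}

\section{Introduction} \label{sec:intro}

Often the only symbols of interest in a string are those that account for a large share of it. For $0<\tau\le 1$, a symbol is a $\tau$-majority of a string if it fills more than a fraction $\tau$ of the positions. It is a $\tau$-minority if it occurs but is not a $\tau$-majority. Misra and Gries~\cite{MG82} found the $\tau$-majorities of a whole string in two passes. Karpinski and Nekrich~\cite{KN08} asked instead for an index on a string $S[1..n]$, over an alphabet $[1..\sigma]$, that lists the $\tau$-majorities of any range $S[i..j]$. There can be nearly $1/\tau$ of them, so the time to aim for is $\Oh{1/\tau}$.

Durocher et al.~\cite{DHMNS13} reached that time in $\Oh{n\lg(1/\tau)}$ words when $\tau$ is fixed in advance. For variable $\tau$, which arrives with the query, it was reached in superlinear space by Gagie et al.~\cite{GHMN11}, Chan et al.~\cite{CDSW15}, and Belazzougui, Gagie and Navarro~\cite{BGN13}; see Table~\ref{tab:results}. Chan et al.\ also introduced parameterized range minority, which asks for one $\tau$-minority of the range, and solved it in linear space and $\Oh{1/\tau}$ time. Belazzougui, Gagie, Munro, Navarro and Nekrich~\cite{BGMNN16} then brought the space for both problems down to the entropy $H$ of $S$. For variable $\tau$, their tradeoffs are:
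\begin{enumerate}
\item[(1)] $nH+o(n)$ bits and time $\Oh{1/\tau}$, when $\lg\sigma=\Oh{\lg w}$ for the word size $w$;\footnote{This bound tacitly requires $\sigma=o(n)$, which is automatic unless $w=n^{\Omega(1)}$. Section~\ref{sec:small} proves it whenever $\sigma=o(n)$, and shows that it is unattainable otherwise.}
\item[(2)] $(1+\epsilon)nH+o(n)$ bits and time $\Oh{1/\tau}$, for every constant $\epsilon>0$; and
\item[(3)] $nH+o(n)(H+1)$ bits and time $\Oh{f/\tau}$, for every function $f=\omega(1)$.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{l|ccl}
source & space & time & proved here in\\ \hline
\cite{CDSW15} & $\Oh{n\lg n}$ words & $\Oh{1/\tau}$ & \\
\cite{GHMN11} & $\Oh{n(H+1)}$ words & $\Oh{1/\tau}$ & \\
\cite{BGN13} & $\Oh{n\lg\lg\sigma}$ words & $\Oh{1/\tau}$ & \\ \hline
\cite{BGMNN16}, small alphabets & $nH+o(n)$ bits & $\Oh{1/\tau}$ & Theorem~\ref{thm:small}\\
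\cite{BGMNN16} & $(1+\epsilon)nH+o(n)$ bits & $\Oh{1/\tau}$ & Theorem~\ref{thm:epsilon}\\
\cite{BGMNN16} & $nH+o(n)(H+1)$ bits & $(1/\tau)\cdot\omega(1)$ & Theorem~\ref{thm:omega}
\end{tabular}
\caption{Bounds for parameterized range majority with variable $\tau$.}
\label{tab:results}
\end{table}

Their proof of (2) and (3), the only one we know of, has many layers. For each pair of a length scale and a threshold scale, it stores a bitvector of candidates, a bitvector of sampled occurrences and a colored range listing structure. It searches between samples with succinct SB-trees, which must be modified to fit the space. Short ranges get their own algorithm. Finally, compression comes from alphabet partitioning, which calls on the word-parallel solution for small alphabets.

In Section~\ref{sec:majority} we replace all of this with two observations. First, cut the positions into blocks of size $h$ and the occurrences of each symbol into groups of size $h$. By Hall's theorem, one position per block suffices to hit every group, and these positions are the candidates. Second, a candidate needs verifying only where its symbol is dense, and a greedy covering shows that such regions are short enough to be described in unary. The entropy bound is then a direct sum over the symbols. Queries use $\Oh{1}$ words of working space, rather than $\Oh{1/\tau}$. Section~\ref{sec:small} proves (1) and Section~\ref{sec:minority} treats minorities; neither is needed for the majority bounds (2) and (3).

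Several ingredients come from earlier work. Verifying a symbol from its leftmost occurrence, and passing a query down a partition of the alphabet, are ideas of~\cite{BGMNN16}. Section~\ref{sec:small} keeps the outline of their small-alphabet solution, with our candidates in place of theirs. Unary counts per chunk appear in Golynski et al.~\cite{GMR06}, and at many scales in the range counting structure of the extended version of~\cite{BGN13}. The closest precedent for our second observation is due to Navarro and Thankachan~\cite{NT16}. For fixed $\tau$, they keep a symbol's bitvector only over the ranges where it is a $\tau$-majority, and show that these cover $\Oh{1/\tau}$ positions per occurrence; see also Gawrychowski and Nicholson~\cite{GN17}. Our covering argument is the classical proof of the one-sided maximal inequality. Common representatives of two partitions are classical too~\cite{Hal35}, but we have not seen them applied to this problem.

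\section{Preliminaries} \label{sec:prelim}

All times are worst-case, on a RAM with multiplication and words of $w=\Omega(\lg n)$ bits. As in~\cite{BGMNN16}, we take $\sigma\le n$. If symbol $a$ occurs $n_a$ times, then $nH=\sum_a n_a\lg(n/n_a)$. We write $H(V)$ for the entropy of another string $V$.

\subsection{Access, select, rank, and partial rank}

Access returns $S[p]$. The query $\rank_a(S,p)$ counts the copies of $a$ in $S[1..p]$, and it is called partial when $a=S[p]$. The query $\select_a(S,r)$ locates the $r$th copy of $a$. We abbreviate it as $p_a(r)$, with $p_a(0)=0$ and $p_a(r)=\infty$ for $r>n_a$. We use the following general-purpose structures as black boxes.
\begin{enumerate}
\item[(A)] A bitvector~\cite{RRR07}, or a string over $\lg^{\Oh{1}}n$ symbols~\cite{FMMN07}, fits in $nH+o(n)$ bits with constant-time access, rank and select. For a bitvector with $m$ 1s this is $\Oh{m\lg(2n/m)}+o(n)$ bits.
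\item[(B)] Any string fits in $(1+\epsilon)nH+o(n)$ bits with constant-time access and select, for every constant $\epsilon>0$~\cite{BCGNN14}. It also fits in $nH+o(n)(H+1)$ bits with constant-time access and with select in any prescribed time $\omega(1)$~\cite[Thm.~8]{BN15}. In both cases, $o(n)(H+1)$ more bits give constant-time partial rank~\cite[Sec.~3]{BN14}.
\item[(C)] Any string fits in $nH+\Oh{n\lg\lg n/\lg_\sigma n}$ bits so that $\Oh{\lg_\sigma n}$ consecutive symbols can be read in constant time~\cite{FV07}.
\item[(D)] The position of a minimum in any range of an array of length $n$ can be found in constant time from $\Oh{n}$ bits, without the array~\cite{FH11}.
\end{enumerate}

We may assume that every symbol occurs and that each $n_a$ is available in constant time. Indeed, if $\sigma'$ symbols occur, two bitvectors of length at most $n$ with $\sigma'$ 1s record which they are and the prefix sums of their frequencies. If $\sigma'\le n/\sqrt{\lg n}$, these take $o(n)$ bits by (A). Otherwise they take $\Oh{n}=o(nH)$ bits, because $nH\ge(\sigma'-1)\lg n$.

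\subsection{Thresholds and leftmost occurrences}

It is convenient to replace $\tau$ by an absolute threshold. A query consists of a range $[i..j]$, of length $L=j-i+1$, and an integer $y\ge1$. A symbol is \emph{heavy} if it occurs at least $y$ times in $S[i..j]$, and \emph{light} if it occurs there between $1$ and $y-1$ times. Throughout, we let
\[ k=\lfloor L/y\rfloor+1 . \]
For $y=\lfloor\tau L\rfloor+1$, the heavy symbols are the $\tau$-majorities, the light ones are the $\tau$-minorities, and $k=\Oh{1/\tau}$. Our goal is therefore time $\Oh{k}$. When looking for heavy symbols we assume $y\le L$, since otherwise there are none.

Say that a pair $(a,r)$, with $r\ge 1$, \emph{passes} if
\[ p_a(r-1)<i\le p_a(r) \qquad\text{and}\qquad p_a(r+y-1)\le j . \]
The test takes three select queries. A pair passes exactly when $p_a(r)$ is the leftmost occurrence of $a$ in the range and $y-1$ more occurrences follow it there. Hence \emph{a heavy symbol passes with exactly one $r$, and any other symbol with none}. In particular, a wrong guess of $r$ can never produce a wrong answer.

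\section{Parameterized Range Majority on General Alphabets} \label{sec:majority}

Fix a power of two $g\ge2$, which trades space against time. We build an index from which we can guess $\Oh{gk}$ pairs $(a,r)$, among them all those that pass.

\subsection{Structure} \label{sec:structure}

\paragraph{Representatives.}
For a power of two $h$, cut $[1..n]$ into \emph{blocks} of $h$ consecutive positions, the last possibly shorter. For each symbol $a$ and each $1\le e\le\lfloor n_a/h\rfloor$, the $e$th \emph{group} of $a$ consists of the positions $p_a((e-1)h+1),\dots,p_a(eh)$.

\begin{lemma} \label{lem:hall}
One can choose a position from every group, called its representative, so that no block contains two representatives.
\end{lemma}
\begin{proof}
The groups are disjoint, so any $z$ of them hold $zh$ positions and thus meet at least $z$ blocks. This is the condition of Hall's theorem~\cite{Hal35}, which therefore assigns to each group a block that it meets, with different blocks for different groups. Choose a position common to each group and its block.
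\end{proof}

An array $R_h$ stores, for each block, the offset of its representative or a mark that it has none. This takes $\lg h+1$ bits per block. We keep $R_h$ for every power of two $h$ with $g\le h\le n$. The sizes $\lceil n/h\rceil(\lg h+1)$ add up to $\Oh{(n/g)\lg g}$ bits, and pointers to the arrays take $\Oh{\lg^2 n}$ more.

\paragraph{Active chunks.}
Consider a symbol $a$ with $m_a=\lfloor n_a/g\rfloor\ge1$, and call the positions $p_a(g),p_a(2g),\dots,p_a(m_ag)$ its \emph{samples}. Let $T_a=\lceil\lg(n/m_a)\rceil$. At each level $\ell=0,\dots,T_a$, cut $[1..n]$ into \emph{chunks} of length $2^\ell$, the last possibly shorter. A chunk is \emph{active} for $a$ if, for some $d\ge1$, the run of $d$ chunks starting with it contains at least $d$ samples of $a$. At level $T_a$ we declare all chunks active. Note that a chunk containing a sample is always active.

\begin{lemma} \label{lem:active}
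At each level, at most $m_a$ chunks are active for $a$.
\end{lemma}
\begin{proof}
Level $T_a$ has at most $m_a$ chunks. At a lower level, take the leftmost active chunk together with a run that makes it active, and repeat with the chunks to the right of that run. The runs obtained are disjoint and cover all active chunks. Each has no more chunks than samples.
\end{proof}

The bitvector $B_a^\ell$ lists the active chunks of level $\ell$ from left to right, writing for each a 0 followed by one 1 per sample in it. We pad it with trailing 0s to length $2m_a$.

\begin{lemma} \label{lem:count}
Let $x$ be a multiple of $2^\ell$, for any $\ell\ge0$, and let $p_a(qg)>x$ be a sample. From $a$, $\ell$, $x$ and $q$, with one select query on $S$ and constant further time, we can compute a guess for the number of samples of $a$ in $[1..x]$. The guess is correct if, for some $j\ge p_a(qg)$ with $j\le n$, the interval $[p_a(qg)..j]$ holds at least $(j-x)/2^\ell$ samples of $a$.
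\end{lemma}
\begin{proof}
Work at level $\min(\ell,T_a)$, and let $B$ be its bitvector. Let $u$ be the number of the chunk that starts at $x+1$, and $u'\ge u$ that of the chunk containing $p_a(qg)$. Compute
\[ z=\select_1(B,q)-q-(u'-u), \]
and guess $\select_0(B,z)-z$, or $0$ if $z<1$. Here $\select_1(B,q)-q$ is the number of active chunks up to and including $u'$. So if the chunks $u,\dots,u'$ are all active, then the $z$th 0 belongs to chunk $u$. The guess counts the 1s before that 0, and is correct.

It remains to check that these chunks are active under the hypothesis. At level $T_a$ all chunks are. At level $\ell<T_a$, take the run from any of them to the chunk containing $j$. It has at most $\lceil(j-x)/2^\ell\rceil$ chunks. It contains $[p_a(qg)..j]$, and hence at least that many samples.
\end{proof}

The bitvectors of $a$ have total length $2m_a(T_a+1)$. Since $m_a\ge n_a/(2g)$,
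\[ \sum_a m_a(T_a+1)\ \le\ \sum_a\frac{n_a}{g}\left(\lg\frac{n}{n_a}+\lg g+3\right)\ \le\ \frac ng\,(H+\lg g+3). \]
We concatenate all of them and add rank and select support. Each symbol with $m_a\ge1$ stores an $\Oh{\lg n}$-bit pointer to its part. This is within the same bound, because $m_a(T_a+1)\ge T_a+m_a\ge\lg n$. There are at most $n/g$ such symbols, and we find their pointers through a bitvector that marks them, in $\Oh{(n/g)\lg g}+o(n)$ bits.

\subsection{Queries} \label{sec:queries}

If $y<3g$, set $x=j$. Otherwise, let $h$ be the largest power of two with $3h\le y$, so that $h\ge g$ and $h>y/6$. Let $\ell=\lceil\lg(gL/h)\rceil$, and let $x$ be the smallest multiple of $2^\ell$ with $x\ge i$. In both cases $x-i=\Oh{gk}$. The query has two steps.
\begin{enumerate}
\item For each position $p\in[i..\min(x,j)]$, let $a=S[p]$, and report $a$ if $(a,\rank_a(S,p))$ passes.
\item If $x<j$, go through the representatives $p\in[x+1..j]$ stored in $R_h$. Let $a=S[p]$, and let $e=\lceil\rank_a(S,p)/h\rceil$ be the number of the group of $p$. Apply Lemma~\ref{lem:count} to the sample $p_a(eh)$, which ends that group, and obtain a guess $s$. For each $r=sg+1,\dots,sg+g$, report $a$ if $(a,r)$ passes, $p_a(r)>x$, and
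\begin{equation} \label{eq:first}
(e-2)h+1<r\le(e-1)h+1 .
\end{equation}
\end{enumerate}
Condition~\eqref{eq:first} says that group $e$ is the first to start at or after $p_a(r)$. It serves only to avoid repetitions.

\begin{lemma} \label{lem:correct}
The query reports each heavy symbol exactly once, and nothing else.
\end{lemma}
\begin{proof}
Only heavy symbols pass. Let $a$ be heavy and let $p_a(r)$ be its leftmost occurrence in the range. If $p_a(r)\le x$, then $a$ is reported once in step~1 and never in step~2.

Otherwise step~1 does not report $a$. Let $e$ be the unique integer satisfying~\eqref{eq:first}. Then $(e+1)h<r-1+3h\le r+y-1$, so groups $e$ and $e+1$ of $a$ both lie in $[x+1..j]$. In particular, step~2 visits the representative of group $e$. Group $e+1$ supplies $h/g\ge L/2^\ell\ge(j-x)/2^\ell$ samples in $[p_a(eh)..j]$, so the guess $s$ is correct. As $a$ occurs $r-1$ times in $S[1..x]$, we have $s=\lfloor(r-1)/g\rfloor$. Thus $r$ is among the values tried, and $a$ is reported. The other representatives of $a$ violate~\eqref{eq:first} for this $r$.
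\end{proof}

Step~1 tests $\Oh{gk}$ pairs. Step~2 visits at most $L/h+2=\Oh{k}$ blocks and tests at most $g$ pairs for each. All the rank queries on $S$ are partial, and only $\Oh{1}$ words of working space are used. We have proved the following.

\begin{theorem} \label{thm:index}
Suppose $S[1..n]$ has entropy $H$ and supports access, select and partial rank in time $\Oh{t}$. For every power of two $g\ge2$, an index of $\Oh{(n/g)(H+\lg g)}+o(n)$ bits lists the heavy symbols of any query in time $\Oh{gtk}$.
\end{theorem}

Taking $g=2$, and storing $S$, its partial ranks and its occurrence lists as ordinary arrays, already gives $\Oh{n}$ words and time $\Oh{1/\tau}$.

\subsection{Compressed space} \label{sec:compressed}

Given $f=\omega(1)$, use the second representation in (B) with $t=\sqrt f$, and take $g=\Theta(\sqrt f)$. The index then occupies $o(n)(H+1)$ bits, which is tradeoff (3).

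\begin{theorem} \label{thm:omega}
For every $f=\omega(1)$, a string $S[1..n]$ of entropy $H$ has a representation in $nH+o(n)(H+1)$ bits that gives constant-time access and lists the $\tau$-majorities of any range, for variable $\tau$, in time $\Oh{f/\tau}$.
\end{theorem}

With constant $g$, the first representation in (B) gives time $\Oh{1/\tau}$ in $(1+\epsilon)nH+\epsilon n+o(n)$ bits. The term $\epsilon n$ matters only when $H$ is small, and we remove it by setting the most frequent symbol aside. We describe this step for a general partition, which we will need again.

Partition the alphabet into classes. Let $K[1..n]$ be the string of the classes of the symbols of $S$, and let $S_c$ be the subsequence of $S$ formed by class $c$. The chain rule for entropy gives
\begin{equation} \label{eq:chain}
nH=nH(K)+\sum_c|S_c|\,H(S_c).
\end{equation}

\begin{lemma} \label{lem:split}
Suppose $K$ has constant-time access and rank, and each $S_c$ has constant-time access. If $K$ and each $S_c$ list heavy symbols in time $\Oh{1+L/y}$, then so does $S$, and it has constant-time access.
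\end{lemma}
\begin{proof}
Rank on $K$ maps a position of $S$ to its position in the proper $S_c$, which gives access. It also maps $[i..j]$ to a range of each $S_c$, of length $L_c$, where $\sum_cL_c=L$. The class of a heavy symbol is heavy in $K[i..j]$. So we list the heavy classes and query their ranges, always with the same $y$. These classes have $L_c\ge y$, so their queries cost $\sum_c\Oh{L_c/y}=\Oh{L/y}$.
\end{proof}

Now take two classes: a most frequent symbol, and all the others. Then $K$ is a bitvector, stored by (A) and queried by rank, and the first class needs no storage. Let the subsequence of the second class have length $n'$ and entropy $H'$. Its symbols have $n_a\le n/2$, so $n'\le nH$, and $n'H'\le nH$ by~\eqref{eq:chain}. We store it by (B), with constant-time operations, in $(1+\epsilon/2)n'H'+o(n)$ bits. Its index from Theorem~\ref{thm:index} takes
\[ \Oh{\frac{n'H'+n'\lg g}{g}}+o(n)\ =\ \Oh{\frac{\lg g}{g}\,nH}+o(n) \]
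bits. For a large enough constant $g$, equation~\eqref{eq:chain} bounds the total by $(1+\epsilon)nH+o(n)$, which is tradeoff (2).

\begin{theorem} \label{thm:epsilon}
For every constant $\epsilon>0$, a string $S[1..n]$ of entropy $H$ has a representation in $(1+\epsilon)nH+o(n)$ bits that gives constant-time access and lists the $\tau$-majorities of any range, for variable $\tau$, in time $\Oh{1/\tau}$.
\end{theorem}

\section{Parameterized Range Majority on Small Alphabets} \label{sec:small}

We now turn to tradeoff (1), so let $\sigma=w^{\Oh{1}}$ and $\sigma=o(n)$. The second condition cannot be dropped. If $\sigma=\Theta(n)$, most strings over $[1..\sigma]$ need $n\lg\sigma-\Oh{1}$ bits in any encoding. Most also miss a constant fraction of the alphabet, and so have $H\le\lg\sigma-\Omega(1)$. Since queries on single positions recover $S$, the redundancy must then be $\Omega(n)$.

Renumbering the symbols that occur now costs only $\Oh{\sigma}=o(n)$ bits. We may also assume $w\le\sqrt n$, by using shorter words if necessary.

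\subsection{Tiny alphabets} \label{sec:tiny}

Let $\rho$ be a power of two with $\rho=\Omega(\lg^{1/6}n)$ and $\rho\le w^{1/6}$. Let $V$ be a string of length at most $n$ whose symbols have $\lambda\le\lg\rho$ bits, stored so that $\rho^2$ consecutive symbols can be read in constant time.

We can count all the symbols of a substring of length at most $\rho^2$ at once, by word operations like those in~\cite{BN15,BGMNN16}. Let $F=2\rho^2\lg\rho$. Multiplying the packed substring by $\sum_{u<\rho^2}2^{u(F-\lambda)}$ makes disjoint copies of it, with symbol $u$ of copy $u$ at bit $uF$. A mask therefore leaves a row of $\rho^2$ fields of $F$ bits, one symbol per field. Another multiplication makes $\rho$ such rows, which occupy $\rho^3F=\Oh{w}$ bits. One fieldwise comparison puts a 1 in the fields of row $a$ that hold $a$, and a 0 elsewhere; we clear the fields past the end of the substring. After multiplying by $\sum_{u<\rho^2}2^{uF}$, the last field of row $a$ holds the count of $a$. A further comparison flags the counts that reach a given threshold, and we list the flags in constant time each. Fieldwise comparison and finding the highest set bit take constant time~\cite{FW93}. The masks are shared by all strings and take $o(n)$ bits.

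\begin{lemma} \label{lem:tiny}
With $o(1)$ extra bits per position, plus $\Oh{\lg^2n}$ bits, $V$ supports rank in constant time and lists heavy symbols in time $\Oh{k}$.
\end{lemma}
\begin{proof}
Store the ranks of all symbols after every $\rho^2\lceil\lg n\rceil$ positions. After every $\rho^2$ positions, store them relative to the last full values. This costs $\Oh{(\lg\rho+\lg\lg n)/\rho}=o(1)$ bits per position, and one count as above completes a rank query. Store also the arrays $R_h$ of $V$ for $h\ge\rho/2$, at $\Oh{(\lg\rho)/\rho}$ bits per position plus the pointers.

If $y\ge\rho$, let $h$ be the largest power of two with $2h\le y$. Every heavy symbol has a whole group in the range. So we test by rank the symbols of the $\Oh{k}$ representatives in the range, skipping repeats with a $\rho$-bit mask. If $y<\rho$ and $L>\rho^2$, then $k>\rho$ and we test every symbol. In the remaining case $L\le\rho^2$, and we count the range directly.
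\end{proof}

\subsection{Optimally compressed space} \label{sec:optimal}

Write each symbol as a sequence of digits of $\lg\rho$ bits, the first possibly shorter. Partition the alphabet by the first digit, then each class by the second digit, and so on. This is a multiary wavelet tree~\cite{FMMN07}, and Lemma~\ref{lem:tiny} applies to the string of digits at each node. If there are $\Oh{1}$ digits, then rank takes constant time along a root-to-leaf path, and Lemma~\ref{lem:split}, applied at each level, lists heavy symbols in time $\Oh{k}$. We use this in two ways.
\begin{enumerate}
\item[(a)] For $\lg^{\Oh{1}}n$ symbols, take $\rho=\Theta(\lg^{1/6}n)$. Store the node strings by (C), or plainly if they are shorter than $\sqrt n$. There are polylogarithmically many nodes, so by~\eqref{eq:chain} the total is $nH+o(n)$ bits.
\item[(b)] For $w\ge\lg^{12}n$ and an alphabet whose size $\sigma_c=w^{\Oh{1}}$ is a power of two, take $\rho=\Theta(w^{1/6})=\Omega(\lg^2n)$ and store the node strings plainly. There are $1+\Oh{\sigma_c/\rho}$ nodes. So we use $\lg\sigma_c+o(1)$ bits per position, plus $\Oh{\sigma_c+\lg^2n}$ bits.
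\end{enumerate}

If $w<\lg^{12}n$, then (a) applies to $S$ and we are done. Otherwise we partition by frequency, as Barbay et al.~\cite{BCGNN14} do. Symbols with the same value of $\lfloor\lg n\cdot\lg n_a\rfloor$ form a \emph{band}. We cut each band into classes whose sizes $\sigma_c$ are distinct powers of two, which gives $\Oh{\lg^3n}$ classes. We store $K$ by (a) and each $S_c$ by (b), and combine them with Lemma~\ref{lem:split}. Frequencies within a class differ by a factor of at most $2^{1/\lg n}$, so $\lg\sigma_c\le H(S_c)+1/\lg n$. By~\eqref{eq:chain}, the space is $nH+o(n)+\Oh{\sigma}$ bits.

It remains to translate symbols of $S_c$ back to $[1..\sigma]$. This is a select query on the string $M[1..\sigma]$ that gives the class of each symbol. We store $M$ by (A), or use a plain table if $\sigma<\sqrt n$. Recall that a positive integer variable of mean $\mu$ has entropy at most $\lg\mu+\Oh{1}$. The band of a uniformly random symbol $a$ is a function of $n_a$, which has mean $n/\sigma$. Within a band, the $s$th largest class holds at most a fraction $2^{1-s}$ of the symbols, so $s$ has mean $\Oh{1}$. Hence $H(M)\le\lg(n/\sigma)+\Oh{1}$, and $M$ takes $o(n)$ bits.

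\begin{theorem} \label{thm:small}
If $\lg\sigma=\Oh{\lg w}$ and $\sigma=o(n)$, a string $S[1..n]$ of entropy $H$ over $[1..\sigma]$ has a representation in $nH+o(n)$ bits that gives constant-time access and lists the $\tau$-majorities of any range, for variable $\tau$, in time $\Oh{1/\tau}$.
\end{theorem}

\section{Parameterized Range Minority} \label{sec:minority}

Since $ky>L$, any $k$ distinct symbols of the range include a light one. Following Chan et al.~\cite{CDSW15}, it is thus enough to test $k$ distinct symbols of the range, or all of them if there are fewer. Our three representations are built from Theorem~\ref{thm:index}, Lemma~\ref{lem:split} and Lemma~\ref{lem:tiny}, so we extend each of these to find a light symbol within its own bounds.

\paragraph{General alphabets.}
For Theorem~\ref{thm:index} we use Muthukrishnan's colored range listing~\cite{Mut02}, sparsified as in~\cite{HSV09,BGMNN16}. Let $C[p]=p_a(\rank_a(S,p)-1)$, where $a=S[p]$; this value is computable in time $\Oh{t}$. The leftmost occurrences in the range are its positions with $C[p]<i$. Cut $C$ into blocks of length $g$ and build (D) on the block minima, in $\Oh{n/g}$ bits.

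A query scans the at most two partial blocks of the range for leftmost occurrences, and treats the interval of whole blocks recursively. It finds a block of least minimum and scans it. If that block has no position with $C[p]<i$, then neither has the interval, and the call returns. Otherwise the call collects those positions and recurses on both sides of the block. We stop once $k$ positions are collected. Only calls that collect a position make further calls, so $\Oh{k}$ blocks are scanned, in time $\Oh{gtk}$. A collected symbol $a=S[p]$ is light exactly when $(a,\rank_a(S,p))$ does not pass.

\paragraph{Partitions.}
For Lemma~\ref{lem:split}, first ask $K$ for a light class $c$. If there is one, any symbol in the corresponding range of $S_c$ is light, and we access one. Otherwise every class in the range is heavy. We list these classes and ask each $S_c$ for a light symbol, in total time $\Oh{k}$ as before.

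\paragraph{Tiny alphabets.}
For Lemma~\ref{lem:tiny}, store at each positive multiple $x$ of $\rho^2$ the symbols that occur after position $x$, in order of first occurrence. This takes $\Oh{(\lg\rho)/\rho}$ bits per position. Given a query, let $x$ be the first such multiple with $x\ge i$. Take up to $k$ distinct symbols of $V[i..\min(x,j)]$ by counting in a word, and, if $x<j$, up to $k$ symbols from the front of the list at $x$. These include either $k$ distinct symbols of the range or all of its symbols. We test them by rank.

\begin{theorem} \label{thm:minority}
Within the same space and time bounds, each representation in Theorems~\ref{thm:omega}, \ref{thm:epsilon} and~\ref{thm:small} can also find a $\tau$-minority of any range, for variable $\tau$, or determine that there is none.
\end{theorem}

\section{Conclusions} \label{sec:conclusions}

Optimal-time range majority in nearly entropy-compressed space needs only a system of distinct representatives and unary counts over the regions where a symbol is dense. The resulting index is separate from the string, so any representation with access, select and partial rank can be used with it. Two questions remain:
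\begin{itemize}
\item Belazzougui et al.\ asked whether $nH+o(n)(H+1)$ bits and time $\Oh{1/\tau}$ can be had together on large alphabets. In our construction both the sampling rate $g$ and the cost of select stand in the way. Can the representatives be verified with a smaller index and access alone?
\item Lemma~\ref{lem:hall} relies on a global matching. Can representatives be maintained efficiently when the string changes?
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{BCGNN14} J. Barbay, F. Claude, T. Gagie, G. Navarro and Y. Nekrich. Efficient fully-compressed sequence representations. \emph{Algorithmica} 69, 2014.

\bibitem{BGMNN16} D. Belazzougui, T. Gagie, J. I. Munro, G. Navarro and Y. Nekrich. Range majorities and minorities in arrays. arXiv:1606.04495, 2016. Journal version in \emph{Algorithmica}, 2021. Our comparisons refer to the arXiv version.

\bibitem{BGN13} D. Belazzougui, T. Gagie and G. Navarro. Better space bounds for parameterized range majority and minority. \emph{Proc. WADS}, 2013. Extended version: arXiv:1210.1765.

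\bibitem{BN14} D. Belazzougui and G. Navarro. Alphabet-independent compressed text indexing. \emph{ACM Trans. Algorithms} 10(4), 2014.

\bibitem{BN15} D. Belazzougui and G. Navarro. Optimal lower and upper bounds for representing sequences. \emph{ACM Trans. Algorithms} 11(4), 2015.

\bibitem{CDSW15} T. M. Chan, S. Durocher, M. Skala and B. T. Wilkinson. Linear-space data structures for range minority query in arrays. \emph{Algorithmica} 72, 2015.

\bibitem{DHMNS13} S. Durocher, M. He, J. I. Munro, P. K. Nicholson and M. Skala. Range majority in constant time and linear space. \emph{Inf. Comput.} 222, 2013.

\bibitem{FMMN07} P. Ferragina, G. Manzini, V. M\"akinen and G. Navarro. Compressed representations of sequences and full-text indexes. \emph{ACM Trans. Algorithms} 3(2), 2007.

\bibitem{FV07} P. Ferragina and R. Venturini. A simple storage scheme for strings achieving entropy bounds. \emph{Theor. Comput. Sci.} 372, 2007.

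\bibitem{FH11} J. Fischer and V. Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. \emph{SIAM J. Comput.} 40(2), 2011.

\bibitem{FW93} M. L. Fredman and D. E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47, 1993.

\bibitem{GHMN11} T. Gagie, M. He, J. I. Munro and P. K. Nicholson. Finding frequent elements in compressed 2D arrays and strings. \emph{Proc. SPIRE}, 2011.

\bibitem{GN17} P. Gawrychowski and P. K. Nicholson. Optimal query time for encoding range majority. \emph{Proc. WADS}, 2017.

\bibitem{GMR06} A. Golynski, J. I. Munro and S. S. Rao. Rank/select operations on large alphabets: a tool for text indexing. \emph{Proc. SODA}, 2006.

\bibitem{Hal35} P. Hall. On representatives of subsets. \emph{J. London Math. Soc.} 10, 1935.

\bibitem{HSV09} W.-K. Hon, R. Shah and J. S. Vitter. Space-efficient framework for top-$k$ string retrieval problems. \emph{Proc. FOCS}, 2009.

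\bibitem{KN08} M. Karpinski and Y. Nekrich. Searching for frequent colors in rectangles. \emph{Proc. CCCG}, 2008.

\bibitem{MG82} J. Misra and D. Gries. Finding repeated elements. \emph{Sci. Comput. Program.} 2, 1982.

\bibitem{Mut02} S. Muthukrishnan. Efficient algorithms for document retrieval problems. \emph{Proc. SODA}, 2002.

\bibitem{NT16} G. Navarro and S. V. Thankachan. Optimal encodings for range majority queries. \emph{Algorithmica} 74, 2016.

\bibitem{RRR07} R. Raman, V. Raman and S. S. Rao. Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. \emph{ACM Trans. Algorithms} 3(4), 2007.

\end{thebibliography}

\end{document}
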